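\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{Persistence of KdV solitons and slow sinking\\ of a submerged point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse a perturbed KdV equation coupled to a submerged point vortex of dimensionless strength $\gamma$. Ionescu-Kruse, Ivanov and Todorov found numerically that a soliton survives its encounter with the vortex, and proposed to treat the vortex as a passive particle. For small $\gamma$ we prove that $N$-soliton waves persist, with an $H^1$ error of the exact order $|\gamma|$, up to times $|\gamma|^{-2-\sigma}$ for some $\sigma>0$. The passive-particle approximation is valid precisely for $t\ll\gamma^{-2}$. Afterwards the vortex follows an explicit slow system. For either sign of $\gamma$, its height above the bottom decays like $(\gamma^2t)^{-1/2}$ and it drifts to the left by a distance of order $\log(\gamma^2t)$.
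\end{abstract}

\section{Introduction}

We consider long gravity waves on a layer of ideal fluid which has a flat bottom and contains a point vortex. Ionescu-Kruse and Ivanov \cite{II} derived for this problem a perturbed KdV equation, coupled to two ordinary differential equations for the vortex. With Todorov \cite{IIT}, they solved the system numerically for one-soliton data. The soliton was hardly changed, and they proposed a decoupled model in which the vortex is carried by exact KdV solitons, like the fluid particles of \cite{BK}. Their computations also show waves radiated to the left and a gradual descent of the vortex. They give no stability theorem, no error estimate for the decoupled model and no law for the descent. Simulations of a different shallow-water model are reported in \cite{CK}.

The rigorous results that we know of concern other situations. For the full water-wave problem, solitary waves which carry a vortex with them are conditionally stable in certain regimes with surface tension \cite{VWW,SWZ}. Long-time and global solutions exist for a vortex pair moving away from the surface in deep water \cite{Su,SSW}. For KdV, solitons are stable in exponentially weighted spaces \cite{PW}, and their motion is understood under prescribed slowly varying coefficients \cite{DS,Ho} or multiplicative forcing \cite{WH}. In the present problem the forcing is neither prescribed nor slowly varying in space. The vortex keeps radiating after the solitons have left, and its own waves move it.

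We use several known ideas: the weighted norms of Pego and Weinstein \cite{PW}, the linearized B\"acklund transformation of Mizumachi and Pego \cite{MP,Mi}, Kato's local smoothing identities \cite{Ka}, and normal forms \cite{Sh} (see \cite{IKT} for small solutions of KdV). The slow descent is a form of radiation damping, analogous to that in \cite{SW}.

In Sections 2--3 we present the model, derive the slow system and state the main result, Theorem \ref{main}. Section 4 treats the solitons and Section 5 the radiation waves. In Section 6 we compute the mean velocity of the vortex and complete the proof. The properties of $N$-solitons that we need are established in Appendix A.

\section{Equations of motion for the surface waves and the vortex}

Let $h$ be the depth, $c=\sqrt{gh}$, $\mathfrak u$ the surface velocity, and $(q_1,q_2)$ the position of a vortex of strength $\omega^*$. The model of \cite{II,IIT} is
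\begin{gather*}
\dot q_1=\mathfrak u(q_1,t),\qquad \dot q_2=-(q_2+h)\,\mathfrak u_x(q_1,t),\\
\mathfrak u_t+c\,\mathfrak u_x+\frac{ch^2}{6}\mathfrak u_{xxx}
+\Big\{\frac14(\mathfrak u-T_1)^2+\frac12\mathfrak u^2\Big\}_x-\frac12\p_tT_1=0,\\
T_1=\frac{\omega^*}{2h}\,\frac{\sin(\pi q_2/h)}{\cosh(\pi(x-q_1)/h)-\cos(\pi q_2/h)} .
\end{gather*}
In \cite{IIT} the term $-\frac12\p_tT_1$ appears in the expanded form given by the chain rule and the first two equations. We measure $x$ and $q=q_1$ in units of $h/\sqrt6$, and $t$ in units of $h/(\sqrt6\,c)$. We set
\[
u=\frac{\mathfrak u}{4c},\qquad y=\frac{q_2+h}{h},\qquad \gamma=-\frac{\omega^*}{16ch},\qquad
\Phi(x,y)=\frac{\sin\pi y}{\cosh(\pi x/\sqrt6)+\cos\pi y}.
\]
With $L=\p_x+\p_x^3$ and $\Theta=T_1/(8c)=\gamma\Phi(x-q,y)$, the system becomes
\begin{equation}\label{sys}
\begin{split}
&u_t+Lu+6uu_x=F:=\Theta_t+4(u\Theta)_x-4(\Theta^2)_x,\\
&\dot q=4u(q),\qquad \dot y=-4y\,u_x(q).
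\end{split}
\end{equation}
Equivalently,
\[
F=B[u]-4(\Theta^2)_x,\qquad B[f]:=4(f\Theta)_x-4f(q)\Theta_x-4f_x(q)\,y\Theta_y .
\]
The function $\Phi$ is even in $x$. For $0<y\le\bar y<1$,
\begin{equation}\label{Phi}
|\p_x^k(y\p_y)^l\Phi|\le C_{k,l}\,y\,e^{-|x|}.
\end{equation}

The local theory is that of KdV \cite{Ka}. Apart from the transport term $4\Theta u_x$, the forcing is a locally Lipschitz function of $(u,q,y)$ in $H^s$, $s\ge2$. Hence, while $y\le\bar y$,
\[
\frac{d}{dt}\|u\|_{H^s}\le C_s(1+\|u_x\|_\infty)(1+\|u\|_{H^s}).
\]
Parabolic regularization and an $H^2$ estimate for differences give a unique local solution for data in $H^\infty$. It continues as long as $y$ stays away from $1$ and $\int\|u_x\|_\infty dt$ is finite. The same estimate with truncated weights shows that the property $e^{ax}u\in H^\infty$, $0<a<1$, persists forward in time.

\section{Vortex motion on the fast and slow time scales}

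\subsection{Motion under unperturbed solitons}

For $p=(\kappa,X)\in\mathbb R^{2N}$ with $0<\kappa_1<\dots<\kappa_N$, let $W_j$ be the Wronskian of
\[
e^{\xi_i}+(-1)^{i-1}e^{-\xi_i},\qquad \xi_i=\kappa_i(x-X_i),\quad i=1,\dots,j .
\]
Put $U_p=2\p_x^2\log W_N$. We say that $p$ \emph{moves freely} if $\dot\kappa_j=0$ and $\dot X_j=c_j:=1+4\kappa_j^2$. Then $U_{p(t)}$ is the $N$-soliton solution of $u_t+Lu+6uu_x=0$; see \cite{MS}.

We fix such a solution $U^0$, with parameters $p^0(t)$, and put
\[
\kappa_*=\kappa_1^0,\qquad a=\tfrac14\min(1,\kappa_*).
\]
We also fix $q(0)\in\mathbb R$, $y(0)\in(0,1)$, and a function $u_1$ which is $O(e^{-|x|})$ together with all its derivatives. The initial wave is
\begin{equation}\label{data}
u(\cdot,0)=U^0(\cdot,0)+\gamma u_1 .
\end{equation}
The decoupled model of \cite{IIT}, with the same initial position, is
\begin{equation}\label{dec}
\dot q^0=4U^0(q^0,t),\qquad \dot y^0=-4y^0\,U^0_x(q^0,t).
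\end{equation}
We assume that this particle is left behind by the solitons and stays below the level $y=1$, where $\Phi$ is singular:
\begin{equation}\label{H}
\sup_{t\ge0}|q^0(t)|<\infty,\qquad \sup_{t\ge0}y^0(t)<1 .
\end{equation}
Then $(q^0,y^0)$ converges exponentially to a limit $(q_\infty,y_\infty)$ with $0<y_\infty<1$.

For $N=1$ we have $U^0=2\kappa_*^2\sech^2\xi_1$, where $\kappa_*=hK/\sqrt6$ in the notation of \cite{IIT}. Differentiation shows that
\begin{equation}\label{first}
y^0\,\big(c_1-4U^0(q^0,t)\big)=\text{const}.
\end{equation}
Therefore \eqref{H} holds for every $q(0)$ provided that
\begin{equation}\label{H1}
y(0)<\frac{1-4\kappa_*^2}{1+4\kappa_*^2}=\frac{3-2h^2K^2}{3+2h^2K^2}.
\end{equation}
The soliton parameters and initial depths in the coupled simulations of \cite{IIT} satisfy \eqref{H1}.

\subsection{Slow motion caused by the radiation waves}

The following calculation is formal and will be justified in Section 6. After the solitons have left, the wave near the vortex is almost steady, so $u+u_{xx}\approx-4\Theta^2$. The steady free waves $e^{\pm ix}$ have group velocity $-2$ and should appear only on the left of the vortex. This selects
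\[
u(x)\approx-4\int_x^\infty\sin(x'-x)\,\Theta^2(x')\,dx'.
\]
We define
\[
\cC(y)=16\int_0^\infty\Phi^2\cos x\,dx,\qquad \cS(y)=16\int_0^\infty\Phi^2\sin x\,dx .
\]
In the slow time $\tau=\gamma^2t$, the vortex equations then take the form
\begin{equation}\label{slow}
Q'=-\cS(Y),\qquad Y'=-Y\cC(Y),\qquad Q(0)=0,\quad Y(0)=y_\infty .
\end{equation}

Since $\Phi^2$ decreases strictly for $x>0$, we have $\cS>0$. The identity $\Phi^2=\pi^{-1}\Phi_y-\Phi\cot\pi y$ and the standard integral $\int_0^\infty\Phi\cos x\,dx=\sqrt6\,\sinh(\sqrt6\,y)/\sinh\sqrt6$ give
\[
\cC(y)=\frac{16\sqrt6\,\sinh(\sqrt6\,y)}{\pi\sinh\sqrt6}\Big[\sqrt6\coth(\sqrt6\,y)-\pi\cot\pi y\Big]>0 .
\]
As $y\to0$ we find $\cC\sim\cC_0y^2$ and $\cS\sim\cS_0y^2$, where
\[
\cC_0=\frac{32(6+\pi^2)}{\pi\sinh\sqrt6},\qquad
\cS_0=4\pi^2\int_0^\infty\sech^4\Big(\frac{\pi x}{2\sqrt6}\Big)\sin x\,dx>0 .
\]
Thus $Q$ and $Y$ decrease, and
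\begin{equation}\label{asym}
Y(\tau)\sim(2\cC_0\tau)^{-1/2},\qquad Q(\tau)\sim-\frac{\cS_0}{2\cC_0}\log\tau\qquad(\tau\to\infty).
\end{equation}

\subsection{The main result}

\begin{theorem}\label{main}
Assume \eqref{H}. There are $\gamma_0,\sigma,b,C>0$, depending only on $U^0$, $u_1$, $q(0)$ and $y(0)$, with the following property. For $0<|\gamma|\le\gamma_0$, the solution of \eqref{sys}, \eqref{data} exists for $0\le t\le t_\gamma:=|\gamma|^{-2-\sigma}$, and on this interval:
\begin{enumerate}
\item[(a)] There is an exact $N$-soliton $U^+$, whose initial parameters are within $C|\gamma|$ of those of $U^0$, such that
\[
\|u-U^+\|_{H^1(\mathbb R)}\le C|\gamma|,\qquad
\|u-U^+\|_{H^2(x>(1+2\kappa_*^2)t)}\le C|\gamma|e^{-bt}.
\]
The order of the first bound is exact: for each fixed $\tau>0$,
\begin{equation}\label{lower}
\liminf_{\gamma\to0}\gamma^{-2}\big\|(u-U^+)(\cdot,\tau/\gamma^2)\big\|_2^2\ge\frac14\int_{Y(\tau)}^{y_\infty}\cC(y)\frac{dy}y>0 .
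\end{equation}
\item[(b)] The vortex satisfies
\[
\big|q(t)-q^0(t)-Q(\gamma^2t)\big|+\Big|\log\frac{y(t)\,y_\infty}{y^0(t)\,Y(\gamma^2t)}\Big|\le C|\gamma|^{1/4}.
\]
\item[(c)] Let $N=1$, $u_1=0$ and $d=q(0)-X_1^0(0)\ge0$, and assume \eqref{H1}. Then the parameter $\kappa^+$ of $U^+$ satisfies
\[
|\kappa^+-\kappa_*-k_0\gamma|\le C\gamma^2,\qquad |k_0|\le C'e^{-ad},
\]
where $k_0$ is given by \eqref{k0} and $C'$ depends only on $\kappa_*$ and $y(0)$.
\end{enumerate}
\end{theorem}

By (b), the error of the decoupled model \eqref{dec} on an interval $[0,T(\gamma)]\subset[0,t_\gamma]$ tends to zero if and only if $\gamma^2T(\gamma)\to0$. By \eqref{asym}, at time $t_\gamma$ the height of the vortex is of order $|\gamma|^{\sigma/2}$, and its displacement to the left is of order $\log(1/|\gamma|)$.

Below, $\eps=|\gamma|$, $\langle\cdot,\cdot\rangle$ is the $L^2$ product, and
\[
\|f\|_*=\|f\|_{W^{1,1}}+\|f\|_{H^1},\qquad \p^{-1}f=-\int_x^\infty f .
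\]
The constants in $\lesssim$ do not depend on $\gamma$, $\sigma$ or time. The constant $b>0$ may be decreased finitely many times. We fix $\delta_1>0$ such that $\bar y:=e^{\delta_1}\sup y^0<1$.

\section{Stability of the solitons}

Let $\mathcal P$ be the set of $p$ for which $\kappa$ lies in a small closed ball around $\kappa^0$ and $X_i\le X_j+C_0$ for $i<j$. Here $C_0=1+\max_{i,j}|X_i^0(0)-X^0_j(0)|$. We write $\|f\|_{s,a'}=\|e^{a'x}f\|_{H^s}$ and $\mathcal L_pf=Lf+6(U_pf)_x$. The next lemma, proved in Appendix A, is a version of the construction in \cite{Mi} with the uniformity that we need.

\begin{lemma}\label{remove}
There are linear operators $D_p$ and linear maps $\Pi_p$ with values in $\mathbb R^{2N}$, smooth in $p$, such that for $a'\in\{0,a\}$ and integers $s\ge0$, uniformly in $p\in\mathcal P$:
\begin{enumerate}
\item[(i)] $\|(\p_p^kD_p)f\|_{s,a'}\lesssim\|f\|_{s,a'}$ and $|(\p_p^k\Pi_p)f|\lesssim e^{-a'X_1}\|f\|_{0,a'}$ for $k\le2$;
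\item[(ii)] $D_p\p_pU_p=0$, and the matrix $\Pi_p\p_pU_p$ has a bounded inverse;
\item[(iii)] $\|f\|_{s,a}\lesssim\|D_pf\|_{s,a}$ whenever $\Pi_pf=0$;
\item[(iv)] $(\p_t+L)D_pf=D_p(\p_t+\mathcal L_p)f$ when $p$ moves freely.
\end{enumerate}
\end{lemma}

By (i), (ii) and the implicit function theorem we can write
\[
u=U+v,\qquad U=U_{p(t)},\qquad \Pi_{p(t)}v=0,
\]
as long as $\|v\|_2$ is small and $p$ is in the interior of $\mathcal P$. Initially $p-p^0=O(\eps)$, and $v=O(\eps)$ in all the norms used below. With $m=(\dot\kappa_j,\dot X_j-c_j)_{j\le N}$, we have
\begin{equation}\label{v}
v_t+\mathcal L_pv+6vv_x=F-m\cdot\p_pU .
\end{equation}
Put $c_*=1+\kappa_*^2$ and $\|f\|_{(s)}=\|e^{a(x-c_*t)}f\|_{H^s}$.

\begin{proposition}\label{right}
There are $\delta,t_0>0$ such that the following holds for small $\eps$. If $y\le\bar y$ and $\|v\|_{H^1}\le\delta$ on an interval $[0,T]$ of any length, then on this interval $p$ stays in the interior of $\mathcal P$ and
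\begin{equation}\label{wt}
\|v\|_{(2)}+\|e^{bt}m\|_{L^2(0,T)}\lesssim\eps,\qquad |p-p^0|\lesssim\eps(1+t).
\end{equation}
Moreover, $q\le t/2$ and $|\dot q|\le1/2$ for $t\ge t_0$.
\end{proposition}

\begin{proof}
We argue by continuity, assuming $\|v\|_{(2)}\le\delta$ and $\int|m|\,dt\le\delta$. Then $|\kappa-\kappa^0|\lesssim\delta$ and $|p-p^0|\lesssim\delta(1+t)$. For small $\delta$, $p$ lies in the interior of $\mathcal P$ and $X_1\ge(1+3\kappa_*^2)t-C$.

Choose $t_0\ge2\sup|q^0|+2$ so that $4|U|\le1/4$ for $x\le t$, $t\ge t_0$. For small $\delta$, Gronwall's inequality gives $|q-q^0|\le1$ on $[0,t_0]$. Afterwards $|\dot q|\le1/4+C\delta\le1/2$, and so $q\le t/2$.

Since $|v(q)|+|v_x(q)|\lesssim e^{-a(q-c_*t)}\|v\|_{(2)}$, the bound \eqref{Phi} gives
\[
\|F\|_{(1)}\lesssim\eps e^{-at/2}+\eps\|v\|_{(2)} .
\]
Also $\|vv_x\|_{(1)}\lesssim\delta\|v\|_{(2)}$, because $H^1$ is an algebra. Differentiating $\Pi_pv=0$ and using \eqref{v}, (i) and (ii), we obtain
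\begin{equation}\label{m}
|m|\lesssim e^{-a(X_1-c_*t)}\big(\|v\|_{(3)}+\|F\|_{(0)}\big).
\end{equation}
By (ii) and (iv),
\[
(\p_t+L)D_pv=D_p(F-6vv_x)+(m\cdot\p_pD_p)v .
\]
The function $\zeta=e^{a(x-c_*t)}D_pv$ solves the conjugated equation. The symmetric part of its linear operator is $-3a\p_x^2+a(c_*-1-a^2)$, which is strictly positive. By (i) and (iii), $\|\zeta\|_{H^s}$ and $\|v\|_{(s)}$ are comparable. The $H^2$ energy estimate therefore gives, for some $c_0>0$,
\[
\frac d{dt}\|\zeta\|_{H^2}^2+c_0\|\zeta\|_{H^3}^2\lesssim\eps^2e^{-at}+(\eps^2+\delta^2)\|\zeta\|_{H^3}^2 .
\]
Hence $\sup\|v\|_{(2)}^2+\int\|v\|_{(3)}^2dt\lesssim\eps^2$. Together with \eqref{m}, this proves \eqref{wt} and improves both assumptions.
\end{proof}

We now regard \eqref{v} as a KdV equation without solitons:
\begin{equation}\label{rad}
v_t+Lv+6vv_x=\cF:=-4(\Theta^2)_x+G,\qquad G=B[v]+R,
\end{equation}
where $R=B[U]+R_1$ and $R_1=-6(Uv)_x-m\cdot\p_pU$. The size of $v$ near the vortex is measured by
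\[
A(t)^2=\int\phi_x\,(v^2+v_x^2+v_{xx}^2)\,dx,\qquad \phi=\tanh\frac{x-q}4 .
\]
Proposition \ref{right}, \eqref{Phi} and the localization \eqref{loc} of $U$ imply
\begin{equation}\label{src}
\big\|e^{bt}(\|R\|_*+\|R_1\|_*)\big\|_{L^2_t}\lesssim\eps,\qquad
\|B[v]\|_*\lesssim\eps yA,\qquad |\dot q|+\frac{|\dot y|}y\lesssim A+e^{-bt}.
\end{equation}

\section{Large-time estimates for the radiation waves}

Put
\[
\Lambda=\eps^{-\sigma},\qquad \lambda(t)=1+\eps^2t,\qquad \Delta(t)=\log\frac{y(t)\,y_\infty}{y^0(t)\,Y(\eps^2t)} .
\]
We work on an interval $[0,T]$, $T\le t_\gamma=\Lambda\eps^{-2}$, on which
\begin{equation}\label{boot}
\|v\|_{H^1}\le\Lambda\eps,\qquad|\Delta|\le\delta_1 .
\end{equation}
Then $y\le\bar y$ and $y\lesssim\lambda^{-1/2}$, and Section 4 applies. We write $f\lessapprox g$ if $f\le C\Lambda^Cg$ with $C$ independent of $\eps$, $\sigma$ and $T$. We take first $\sigma$ small and then $\eps$ small. In particular $T\lessapprox\eps^{-2}$ and $\log(1/\eps)\le\Lambda$.

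We use the Airy estimates
\begin{equation}\label{airy}
\begin{gathered}
\|e^{-tL}f\|_\infty\lesssim t^{-1/3}\|f\|_1,\qquad
\|\p_xe^{-tL}f\|_\infty\lesssim t^{-1/2}\|f\|_{W^{1,1}},\\
\|e^{-tL}f\|_{L^6_tL^\infty_x}\lesssim\|f\|_2 .
\end{gathered}
\end{equation}
The first and third are in \cite{KPV}. The second follows by dyadic decomposition from the bound $\||\p_x|^{1/2}e^{-tL}f\|_\infty\lesssim t^{-1/2}\|f\|_1$ proved there. We also need, uniformly in $t$,
\begin{equation}\label{K}
\|\mathcal K(t)f\|_\infty\lesssim\|f\|_1,\qquad \mathcal K(t):=\int_0^t\p_x^2e^{-sL}\,ds .
\end{equation}
Indeed, the symbol of $\mathcal K(t)$ is $-\frac i2\big(\frac1{k-1}+\frac1{k+1}\big)\big(1-e^{-it(k-k^3)}\big)$. Its kernel is bounded because, for a real polynomial $P$, the integral $\mathrm{p.v.}\int e^{iP(k)}dk/k$ is bounded in terms of the degree of $P$ alone \cite{StW}.

\subsection{The potential and the normal form}

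\begin{lemma}\label{pot}
The function $V=\p^{-1}v$ satisfies $\|V\|_\infty\lessapprox\eps^{2/3}$.
\end{lemma}

\begin{proof}
By \eqref{sys} and \eqref{v}, $\tilde V=\p^{-1}(v-\Theta)$ solves
\[
\tilde V_t+\tilde V_x=-v_{xx}-3v^2+(4u-4\Theta-1)\Theta+\p^{-1}R_1 .
\]
Let $\psi\ge0$ be a smooth bump of mass one and width $\ell=\eps^{-2/3}$. We multiply the equation at time $s$ by $\psi(x-x_0+t-s)$ and integrate over $x$ and $0\le s\le t$.

The first two terms contribute $O\big(T\sup(\ell^{-5/2}\|v\|_2+\ell^{-1}\|v\|_2^2)\big)\lessapprox\eps^{2/3}$. The third contributes at most
\[
C\eps\sup_\xi\int_0^te^{-|\xi+s-q(s)|}ds\lesssim\eps,
\]
since $1-\dot q\ge1/2$ for $s\ge t_0$. The last term and the initial value contribute $O(\eps)$. Finally, averaging against $\psi$ changes $\tilde V(x_0,t)$ by $O(\ell^{1/2}\|v-\Theta\|_2)\lessapprox\eps^{2/3}$, and $V-\tilde V=O(\eps)$.
\end{proof}

We have $(\p_t+L)V=-3v^2+\p^{-1}\cF$ and $(\p_t+L)V^2=2V(\p_t+L)V+6vv_x$. Thus the substitution $z=v+V^2$ removes the quadratic term of \eqref{rad}:
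\begin{equation}\label{z}
(\p_t+L)z=-4(\Theta^2)_x+G+\cN+2V\p^{-1}G,\qquad \cN=-V(6v^2+8\Theta^2).
\end{equation}
Here $\|\cN\|_*\lessapprox\eps^{8/3}$. The derivative $Z=z_x=v_x+2Vv$ belongs to $H^\infty$, and
\begin{equation}\label{Z}
(\p_t+L)Z=-4(\Theta^2)_{xx}+(G+\cN)_x+2VG+2v\,\p^{-1}G .
\end{equation}

\subsection{The radiation near the vortex}

\begin{lemma}\label{local}
With $\Gamma=\int_0^T\|G\|_*\,dt$, we have
\[
\|A\|_{L^2(0,T)}+\|v_x\|_{L^2(0,T;L^\infty)}+\Gamma\lessapprox\eps^{2/3},\qquad
\int_0^T(A+|\dot q|)\,dt\lessapprox\eps^{-1/3}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: $v_x$ controls $A$.} Let $\rho=v_x^2-2v^3$ and $w=v_{xx}+3v^2$. Equation \eqref{rad} gives
\begin{align*}
\frac d{dt}\int\phi v^2&=\int\phi_x\big[(1-\dot q)v^2-3v_x^2+4v^3\big]+\int\phi_{xxx}v^2+2\int\phi v\cF,\\
\frac d{dt}\int\phi\rho&=\int\phi_x\big[(1-\dot q)\rho-w^2-2v_{xx}w\big]-2\int\phi_{xx}v_xw+\int\phi\,(2v_x\cF_x-6v^2\cF).
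\end{align*}
We have $|\phi_{xxx}|\le\phi_x/4$, and $1-\dot q\ge1/2$ for $t\ge t_0$. So the first identity controls $\iint\phi_xv^2$ by $\iint\phi_xv_x^2$. The second, whose leading term is $-3\int\phi_xv_{xx}^2$, then controls $\iint\phi_xv_{xx}^2$. The terms containing $\cF$ are $O(\eps^2A+\eps A^2+\|v\|_{H^1}\|R\|_*)$. For $t\le t_0$ we have $A\lesssim\eps$ by \eqref{wt}. Hence, for all $t\le T$,
\begin{equation}\label{kato}
\int_0^tA^2\,ds\lesssim\sup_{[0,t]}\|v\|_{H^1}^2+\eps^2\lambda(t)+\int_0^t\!\!\int\phi_xv_x^2\,dx\,ds .
\end{equation}

\emph{Step 2: $A$ controls $v_x$.} By \eqref{src}, $\Gamma\lessapprox\eps+\|A\|_{L^2}$. We apply Duhamel's formula to \eqref{Z}. The contribution of $(\Theta^2)_{xx}$ is a constant multiple of
\[
\mathcal K(t)\Theta^2(0)+\int_0^t\mathcal K(t-s)\,\p_s\Theta^2(s)\,ds .
\]
By \eqref{K} and \eqref{src}, its supremum is $O\big(\eps^2+\int_0^t\eps^2y^2A\,ds\big)$. The contribution of $B[v]_x$ is $O\big(\int_0^t(t-s)^{-1/2}\eps yA\,ds\big)$. By \eqref{airy} and Minkowski's inequality, the remaining terms contribute as follows in $L^2(0,T;L^\infty)$, in the sense of $\lessapprox$:
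\[
\begin{array}{c|c|c|c|c}
Z(0),\ R_x&\cN_x&VG&v\,\p^{-1}G&Z-v_x\\ \hline
\rule{0pt}{2.7ex}T^{1/6}\eps&T\eps^{8/3}&T^{1/6}\eps^{2/3}\Gamma&T^{1/3}\eps\Gamma&T^{1/2}\eps^{5/3}
\end{array}
\]
The first and third columns use the $t^{-1/3}$ estimate, the second uses the $t^{-1/2}$ estimate, and the fourth uses the $L^6_t$ estimate. Consequently
\begin{equation}\label{volt}
\|v_x(t)\|_\infty\le E(t)+C\int_0^t\Big[\frac{\eps}{\sqrt{\lambda(s)(t-s)}}+\frac{\eps^2}{\lambda(s)}\Big]A(s)\,ds,
\end{equation}
where $\|E\|_{L^2}\lessapprox\eps^{2/3}+\eps^{1/3}\|A\|_{L^2}$ and $C$ contains no power of $\Lambda$.

\emph{Step 3: closing the two estimates.} We use the norm $\|\lambda^{-n}f\|_{L^2(0,T)}$. The substitution $\lambda(s)=r\lambda(t)$ and Minkowski's inequality bound the integral operator in \eqref{volt}, in this norm, by
\[
\omega_n=\int_0^1r^{n-1/2}\big[(r(1-r))^{-1/2}+r^{-1}\big]dr,
\]
and $\omega_n\to0$ as $n\to\infty$. The weight $\lambda^{-2n}1_{[0,T]}$ is an average of the functions $1_{[0,t]}$, $t\le T$. Averaging \eqref{kato} accordingly and using \eqref{volt}, we get
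\[
\|\lambda^{-n}A\|_{L^2}\le C\Lambda\eps+C\|E\|_{L^2}+C\omega_n\|\lambda^{-n}A\|_{L^2},
\]
with $C$ independent of $n$. We fix $n$, independently of $\sigma$, so that $C\omega_n\le1/2$. Since $\lambda\le2\Lambda$, it follows that $\|A\|_{L^2}\lessapprox\eps^{2/3}+\eps^{1/3}\|A\|_{L^2}$. For small $\sigma$ the last term is absorbed. The other bounds follow from \eqref{volt}, \eqref{src} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The energy of the radiation}

The next lemma shows that the radiated energy is balanced by the descent of the vortex. Let $\mathcal E(y)=\frac14\int_0^y\cC(y')\,dy'/y'$.

\begin{lemma}\label{energy}
We have $\|v\|_{H^1}\lesssim\eps$ on $[0,T]$. For $0\le s\le t\le T$,
\begin{equation}\label{bal}
\Big[\|v\|_2^2+\eps^2\mathcal E(y)\Big]_s^t=O\big(\eps^2e^{-bs}+\Lambda^C\eps^{7/3}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $(M,f)$ be either $(\int v^2,\ \Phi^2)$ or $(\int\rho,\ -\p_x^2\Phi^2)$. In both cases $f$ is even, $\int_{\mathbb R}f\cos x\,dx=\cC(y)/8$, and \eqref{rad} gives
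\[
\dot M=8\eps^2\langle v_x,f(\cdot-q,y)\rangle+O\big(\eps A^2+\|v\|_{H^1}\|R\|_*\big).
\]
Define the even function $\chi(x,y)=\int_{|x|}^\infty\sin(x'-|x|)f(x',y)\,dx'$. The functions $\chi$, $\chi_x$ and $y\chi_y$ are $O(e^{-|x|})$. Moreover $\chi+\chi_{xx}=f-\frac18\cC(y)\delta_0$, where $\delta_0$ is the Dirac mass. With $f$ and $\chi$ centred at $q$, this gives
\[
\langle v_x,f\rangle=\tfrac18\cC(y)v_x(q)+\langle Lv,\chi\rangle .
\]
We substitute $Lv$ from \eqref{rad}. Since $\langle(\Theta^2)_x,\chi\rangle=0$ by parity,
\[
\langle Lv,\chi\rangle=-\frac d{dt}\langle v,\chi\rangle+O\big(A^2+Ae^{-bt}+\|G\|_*\big).
\]
By Lemma \ref{local}, the time integral of this expression is $\lessapprox\eps^{2/3}$ in modulus. Finally, $v_x(q)=-\dot y/(4y)+O(e^{-bt})$, so $\cC(y)v_x(q)=-\frac d{dt}\mathcal E(y)+O(e^{-bt})$. We obtain
\[
\big[M+\eps^2\mathcal E(y)\big]_s^t=O\Big(\eps e^{-bs}\big(\eps+\sup\|v\|_{H^1}\big)+\Lambda^C\eps^{7/3}\Big).
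\]
The sum of the two functionals $M$ is comparable to $\|v\|_{H^1}^2$. Taking $s=0$ and $\sigma$ small, we find $\|v\|_{H^1}\lesssim\eps$, and then \eqref{bal}.
\end{proof}

\section{Effects of the surface-vortex interaction}

\subsection{The mean velocity of the vortex}

We continue to assume \eqref{boot}. We write $f\simeq g$ if $\sup_{t\le T}|\int_0^t(f-g)\,ds|\lessapprox\eps^{1/3}$.

\begin{lemma}\label{mean}
We have $4v(q)\simeq-\eps^2\cS(y)$ and $4v_x(q)\simeq\eps^2\cC(y)$.
\end{lemma}

\begin{proof}
Let $\nu=i-\eps^2$ and
\[
\cI[f]=\int_{q(t)}^\infty e^{\nu(x-q(t))}f(x)\,dx,\qquad\text{so that}\qquad \cI[f_x]=-f(q)-\nu\cI[f].
\]
This functional detects steady waves on the right of the vortex.

\emph{Step 1: the radiation condition.} We claim that
\begin{equation}\label{I}
|\cI[Z]|+|\cI[z]|\lessapprox\eps^{2/3}.
\end{equation}
The functional $\cI$ is the Fourier multiplier $(\eps^2-i(k+1))^{-1}$, followed by evaluation at $q(t)$. Therefore, for every $r$,
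\[
|\cI[e^{-rL}f]|\lesssim\min\big\{\eps^{-1}\|f\|_2,\ \log(1/\eps)(\|f\|_1+\|f\|_2)\big\}.
\]
In Duhamel's formula for \eqref{Z} we use the first bound for $v\,\p^{-1}G$. We use the second for $Z(0)$, $(G+\cN)_x$ and $VG$. Their total contribution is $\lessapprox\eps+\Gamma+T\eps^{8/3}\lessapprox\eps^{2/3}$.

It remains to treat $(\Theta^2)_{xx}(s)=\eps^2f(\cdot-q(s))$, where $f$ ranges over a bounded subset of the Schwartz space. Put $r=t-s$. We split $f=f_1+f_2$ by a fixed smooth cut-off, with $\hat f_1$ supported in $|k+1|\le1/10$ and $\hat f_2$ supported in $|k+1|\ge1/20$.

On the support of $\hat f_2$ the multiplier is smooth uniformly in $\eps$. By \eqref{airy}, $f_2$ contributes $O(\eps^2r^{-1/3})$. On the support of $\hat f_1$ we have $3k^2-1>1$, while $|q(t)-q(s)|\le C+r/2$. For $x\ge q(t)$, the $k$-derivative of the phase $k(x-q(s))-r(k-k^3)$ is thus at least $x-q(t)+r/2-C$. Two integrations by parts give
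\[
\big|e^{-rL}f_1(x-q(s))\big|\lesssim(1+r+x-q(t))^{-2},
\]
so $f_1$ contributes $O(\eps^2(1+r)^{-1})$. Integration in $s$ yields $\eps^2T^{2/3}\lessapprox\eps^{2/3}$. This bounds $\cI[Z]$, and the identity $\nu\cI[z]=-z(q)-\cI[Z]$ completes the proof of \eqref{I}.

\emph{Step 2: averaging.} Integration by parts gives
\[
\frac d{dt}\cI[z]=(\dot q-1-\nu^2)\,\cI[Z]+z_{xx}(q)-\nu z_x(q)+\cI[(\p_t+L)z].
\]
We have $1+\nu^2=O(\eps^2)$. By \eqref{I} and Lemma \ref{local}, the left side and the first term on the right are $\simeq0$.

Next, $z_x-v_x=2Vv$ and $z_{xx}-v_{xx}=2v^2+2Vv_x$. At $x=q$ these are $\lessapprox\eps^{2/3}A+A^2$. Hence $z_{xx}(q)-\nu z_x(q)\simeq v_{xx}(q)-iv_x(q)$.

In \eqref{z} we have $|\cI[G+\cN]|\le\|G\|_1+\|\cN\|_1$. One integration by parts gives
\[
|\cI[V\p^{-1}G]|\lesssim\big(\|V\|_\infty+\eps^{-1}\|v\|_2\big)\|G\|_1\lessapprox\|G\|_1 .
\]
These terms are therefore $\simeq0$. The remaining term is
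\[
-4\cI[(\Theta^2)_x]=4\Theta(q)^2+4\nu\cI[\Theta^2]=4\Theta(q)^2+\tfrac14\eps^2\big(i\cC(y)-\cS(y)\big)+O(\eps^4).
\]
Taking imaginary and real parts, we obtain
\[
v_x(q)\simeq\tfrac14\eps^2\cC(y),\qquad v_{xx}(q)+4\Theta(q)^2\simeq\tfrac14\eps^2\cS(y).
\]
Finally,
\[
\frac d{dt}V(q(t),t)=\big[\dot qv-v-v_{xx}-3v^2-4\Theta^2+\p^{-1}G\big]_{x=q}.
\]
By Lemmas \ref{pot} and \ref{local}, this implies $v(q)\simeq-v_{xx}(q)-4\Theta(q)^2$.
\end{proof}

\subsection{Proof of parts (a) and (b)}

Both $q$ and $q^0$ lie to the left of $t/2+C$. By \eqref{wt} and \eqref{loc}, for $k=0,1$,
\begin{equation}\label{cmp}
|\p_x^kU(q)-\p_x^kU^0(q^0)|\lesssim e^{-bt}\big(|q-q^0|+\eps(1+t)\big).
\end{equation}
Since $|v(q)|\lesssim\eps$, Gronwall's inequality gives $|q-q^0|\lesssim\eps(1+t)$. The time integral of \eqref{cmp} is therefore $O(\eps)$. Lemma \ref{mean} and \eqref{slow} now yield
\begin{align*}
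\Delta(t)&=-\eps^2\int_0^t\big[\cC(y)-\cC(Y(\eps^2s))\big]ds+O(\Lambda^C\eps^{1/3}),\\
q-q^0-Q(\eps^2t)&=-\eps^2\int_0^t\big[\cS(y)-\cS(Y(\eps^2s))\big]ds+O(\Lambda^C\eps^{1/3}).
\end{align*}
By \eqref{Phi}, $|y\cC'|+|y\cS'|\lesssim y^2$. Both integrands are thus $O\big(\lambda^{-1}(|\Delta|+e^{-bs})\big)$. As $\int_0^t\eps^2\lambda^{-1}ds=\log\lambda$, Gronwall's inequality costs only a fixed power of $\Lambda$. For small $\sigma$,
\[
|\Delta|+|q-q^0-Q(\eps^2t)|\le C\Lambda^C\eps^{1/3}\le C\eps^{1/4}.
\]
This estimate and Lemma \ref{energy} strictly improve \eqref{boot}, which holds at $t=0$. Lemma \ref{local} bounds $\int_0^T\|u_x\|_\infty dt$. By continuity, the solution and all the estimates extend to $T=t_\gamma$. This proves the existence statement and (b).

Let $p^+$ move freely with $p^+(t_\gamma)=p(t_\gamma)$, and put $U^+=U_{p^+}$. By \eqref{wt},
\[
|p(t)-p^+(t)|\lesssim\int_t^{t_\gamma}(1+s-t)|m(s)|\,ds\lesssim\eps e^{-bt}.
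\]
Hence $u-U^+=v+O(\eps e^{-bt})$ in $H^2$. The upper bounds in (a) follow from Lemma \ref{energy} and \eqref{wt}. For \eqref{lower}, take $s=\eps^{-1}$ and $t=\tau\eps^{-2}$ in \eqref{bal}. By (b), $y(s)\to y_\infty$ and $y(t)\to Y(\tau)$. \qed

\subsection{The change of amplitude: proof of part (c)}

For $N=1$, one of the conditions $\Pi_pv=0$ is $\langle v,U\rangle=0$ (see Appendix A). We differentiate it, using \eqref{v} and $\|U\|_2^2=16\kappa^3/3$:
\[
8\kappa^2\dot\kappa=\langle F,U\rangle+3\langle v^2,U_x\rangle+\langle v,m\cdot\p_pU\rangle .
\]
By \eqref{wt}, every term on the right except $\langle B[U],U\rangle$ has norm $O(\eps^2)$ in $L^1_t$. From \eqref{kato} and Lemma \ref{energy} we get $\int_0^tA\,ds\lesssim\eps(1+t)$, and then $|y-y^0|\lesssim\eps(1+t)$. We may therefore replace $(p,q,y)$ by $(p^0,q^0,y^0)$ in $\kappa^{-2}\langle B[U],U\rangle$, with an error $O(\eps^2e^{-bt})$.

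Let $U_*(x)=2\kappa_*^2\sech^2\kappa_*x$ and $\xi=q^0-X_1^0$, so that $\dot\xi=4U_*(\xi)-c_1<0$. After the replacement, $\langle B[U],U\rangle=\gamma J(\xi)$, where
\[
J(\xi)=\int\Big[\big(2U_*(x)^2-4U_*(\xi)U_*(x)\big)\Phi_x-4U_*'(\xi)U_*(x)\,y^0\Phi_y\Big]dx
\]
and $\Phi$ is evaluated at $(x-\xi,y^0)$. By \eqref{first}, $y^0$ is an even function of $\xi$, so $J$ is odd. Since $\kappa(0)=\kappa_*$, integration gives $\kappa^+=\kappa_*+k_0\gamma+O(\gamma^2)$ with
\begin{equation}\label{k0}
k_0=\frac1{8\kappa_*^2}\int_{-\infty}^{d}\frac{J(\xi)\,d\xi}{c_1-4U_*(\xi)}
=\frac1{8\kappa_*^2}\int_{-\infty}^{-d}\frac{J(\xi)\,d\xi}{c_1-4U_*(\xi)} .
\end{equation}
For $\xi\le-d$ we have $y^0\le y(0)$, and \eqref{Phi} gives $|J(\xi)|\le C'e^{-a|\xi|}$. This proves (c). \qed

\section{Conclusions}

For a weak vortex, we have proved the persistence of solitons observed in \cite{IIT}, and extended it to any number of solitons and to perturbed data. For one soliton, the first-order change of amplitude during the approach is cancelled during the departure, up to a term which is exponentially small in the initial distance. The decoupled model is accurate exactly for $t\ll\gamma^{-2}$, and on longer intervals it must be supplemented by \eqref{slow}. This system predicts a descent and a drift to the left for both signs of $\omega^*$, as described in \cite{IIT}. It also shows that the horizontal displacement has no bound which is uniform in $\gamma$ and $t$.

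The result has three limitations. First, we have not computed $\gamma_0$ or $\sigma$, and the constant $C$ in part (c) may depend on $d$. Second, beyond $t_\gamma$ we have only the conditional statement of Proposition \ref{right}. Third, the theorem concerns the model \eqref{sys}. The radiated wave number $\sqrt6/h$ lies outside the long-wave range, and the model omits the velocity induced on the vortex by its images. We therefore make no claim that the sinking law holds for the Euler equations.

\appendix
\section{Removal of the solitons by linearized B\"acklund transformations}

We prove Lemma \ref{remove}. Put
\[
W_0=1,\qquad U_j=2\p_x^2\log W_j,\qquad \Psi_j=W_{j-1}/W_j,\qquad P_j=\p_x\log\Psi_j .
\]
The Darboux--Crum formulas \cite{MS} state that
\begin{equation}\label{crum}
U_j=\kappa_j^2-P_j^2-\p_xP_j,\qquad U_{j-1}=\kappa_j^2-P_j^2+\p_xP_j .
\end{equation}
Expanding the Wronskian, we find
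\[
W_j=\sum_{\epsilon\in\{\pm1\}^j}e^{\sum_i\epsilon_i\xi_i}\prod_{i<l\le j}(\kappa_l-\epsilon_i\epsilon_l\kappa_i).
\]
All the coefficients are positive. Thus $W_j/\prod_{i\le j}\cosh\xi_i$ is a polynomial in the variables $\tanh\xi_i$ which is positive on $[-1,1]^j$. It follows, uniformly on $\mathcal P$, that $\Psi_j$ is comparable to $\sech\xi_j$, that all derivatives of $P_j$ in $(x,p)$ are bounded, and that
\begin{equation}\label{loc}
|\p_{x,p}^kU_j|\lesssim\sum_{i\le j}e^{-\kappa_*|x-X_i|},\qquad
|\p_{x,p}^k\Psi_j^2|\lesssim e^{-\kappa_*|x-X_j|}.
\end{equation}
The first bound also holds for $P_j+\kappa_j\tanh\xi_j$. Since $U_{j-1}$ does not depend on $X_j$, we have $(\p_x-2P_j)\p_{X_j}P_j=0$. Hence $\p_{X_j}P_j$ is the multiple of $\Psi_j^2$ whose integral is $2\kappa_j$.

\emph{Construction.} Given $f$, set
\[
\alpha_j(f)=\frac{\langle f,\Psi_j^2\rangle}{2\kappa_j\|\Psi_j\|_2^2},\qquad \tilde f=f-\alpha_j(f)\,\p_{\kappa_j}U_j .
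\]
For $j=1$, $\Psi_1^2$ is a multiple of $U_1$, as used in Section 6.3. The identity $\Psi_j^2(\p_x+2P_j)w=(\Psi_j^2w)_x$ and \eqref{crum} give $\alpha_j(\p_{\kappa_j}U_j)=1$. So $\tilde f\perp\Psi_j^2$, and the equation $-(\p_x+2P_j)w=\tilde f$ has a unique solution with $\|w\|_{0,a'}<\infty$, namely
\[
w=-\Psi_j^{-2}\int_{-\infty}^x\Psi_j^2\tilde f=\Psi_j^{-2}\int_x^\infty\Psi_j^2\tilde f .
\]
Define
\[
D_jf=(\p_x-2P_j)w,\qquad \beta_j(f)=\frac{\langle w,\p_{X_j}P_j\rangle}{\|\p_{X_j}P_j\|_2^2}.
\]
With $f_N=f$ and $f_{j-1}=D_jf_j$, we put $D_pf=f_0$ and $\Pi_pf=(\alpha_j(f_j),\beta_j(f_j))_{j\le N}$.

\emph{Proof of (i).} By \eqref{loc} and the ordering of the $X_i$,
\[
|\alpha_j(f)|\lesssim e^{-a'X_j}\|f\|_{0,a'},\qquad \|\p_p^kU_j\|_{s,a'}\lesssim e^{a'X_j}.
\]
Thus $\|\tilde f\|_{s,a'}\lesssim\|f\|_{s,a'}$. We use the first formula for $w$ when $x<X_j$ and the second when $x>X_j$. This gives $|w|\lesssim e^{-2\kappa_j|\cdot|}*|\tilde f|$. Young's inequality and the equation for $w$ then give $\|w\|_{s+1,a'}\lesssim\|f\|_{s,a'}$, which bounds $D_j$ and $\beta_j$. The parameter derivatives solve $-(\p_x+2P_j)\p_pw=\p_p\tilde f+2w\,\p_pP_j$ and are estimated in the same way.

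\emph{Proof of (ii).} The operator $D_j$ annihilates $\p_{\kappa_j}U_j$ and $\p_{X_j}U_j$. On these two functions $(\alpha_j,\beta_j)$ equals $(1,0)$ and $(0,1)$, respectively. Let $\p'$ be the derivative with respect to $\kappa_i$ or $X_i$, $i<j$. By \eqref{crum}, $\alpha_j(\p'U_j)=0$, $w=\p'P_j$ and $D_j\p'U_j=\p'U_{j-1}$. Therefore $D_p\p_pU_p=0$. The matrix $\Pi_p\p_pU_p$ is triangular with unit diagonal, and its entries are bounded by (i).

\emph{Proof of (iii).} If $\Pi_pf=0$, then $f_j=-(\p_x+2P_j)w$, where
\[
w=\Psi_j^2\Big(\mu+\int_{X_j}^x\Psi_j^{-2}f_{j-1}\Big)
\]
for some constant $\mu$. The part containing the integral is $O(e^{-2\kappa_j|\cdot|}*|f_{j-1}|)$. The condition $\beta_j(f_j)=0$ then gives $|\mu|\lesssim e^{-aX_j}\|f_{j-1}\|_{0,a}$. Hence $\|f_j\|_{s,a}\lesssim\|w\|_{s+1,a}\lesssim\|f_{j-1}\|_{s,a}$, and we iterate.

\emph{Proof of (iv).} Let $\mathfrak M(P)=P_t+LP+6(\kappa_j^2-P^2)P_x$. Miura's identity \cite{Miura} states that $u=\kappa_j^2-P^2\mp P_x$ satisfies
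\[
u_t+Lu+6uu_x=-(2P\pm\p_x)\mathfrak M(P).
\]
When $p$ moves freely, both $U_j$ and $U_{j-1}$ solve KdV, so $\mathfrak M(P_j)=0$. Let $\mathfrak M'$ be the linearization of $\mathfrak M$ at $P_j$, and let $\mathcal L_jf=Lf+6(U_jf)_x$. Linearizing the two identities gives
\begin{align*}
(\p_t+\mathcal L_j)(\p_x+2P_j)&=(\p_x+2P_j)\mathfrak M',\\
(\p_t+\mathcal L_{j-1})(\p_x-2P_j)&=(\p_x-2P_j)\mathfrak M' .
\end{align*}
Write $f=\alpha\,\p_{\kappa_j}U_j-(\p_x+2P_j)w$. We have $(\p_t+\mathcal L_j)\p_{\kappa_j}U_j=-8\kappa_j\p_{X_j}U_j$, so the first term contributes nothing to $D_j(\p_t+\mathcal L_j)f$. Therefore
\[
D_j(\p_t+\mathcal L_j)f=(\p_x-2P_j)\mathfrak M'w=(\p_t+\mathcal L_{j-1})D_jf .
\]
Composing these identities, with $\mathcal L_0=L$, proves (iv). \qed

\end{document}
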